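\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of the short-interval criterion]{A short proof of the short-interval criterion for partition-theoretic density formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marashdeh proved that, for bounded $f$, the series $\sum_n f(n)q^n(q^{n+1};q)_\infty$ tends to $L$ as $q\to1^-$ if and only if $f$ has asymptotic mean $L$ on the intervals $(x,x+cx/\log x]$ for every $c>0$. The proof reduces the series to a convolution and applies Wiener's Tauberian theorem. We give a proof of about one page that uses only dominated convergence and approximation by polynomials and by step functions. The same method gives a short proof of the companion theorem for sparse sets such as the primes.
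\end{abstract}

\maketitle

\section{Introduction}

For $0<q<1$ and a bounded function $f:\N\to\C$, put
\[
P_n=\prod_{m>n}(1-q^m)\quad(n\ge0),\qquad \omega_n=q^nP_n\quad(n\ge1),\qquad \cA_f(q)=\sum_{n\ge1}f(n)\,\omega_n .
\]
The partitions with largest part $n$ have generating function $q^n/\prod_{m\le n}(1-q^m)=\omega_n/P_0$. The partitions into distinct parts with smallest part $n$, counted with the sign $\mu_{\mathcal P}(\lambda)=(-1)^{\text{number of parts}}$, have generating function $-q^nP_n=-\omega_n$. Since $P_0=(q;q)_\infty$, it follows that
\begin{equation}\label{eq:partitions}
\cA_f(q)=(q;q)_\infty\sum_{\lambda}f(\operatorname{lg}\lambda)\,q^{|\lambda|}
=-\sum_{\lambda\text{ with distinct parts}}\mu_{\mathcal P}(\lambda)\,f(\operatorname{sm}\lambda)\,q^{|\lambda|}.
\end{equation}
Here $\lambda$ runs over nonempty partitions, and $|\lambda|$, $\operatorname{lg}\lambda$, $\operatorname{sm}\lambda$ denote the size, largest part and smallest part. The sums converge absolutely because $\sum_\lambda q^{|\lambda|}<1/P_0$.

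Ono, Schneider and Wagner \cite{OSW1,OSW2} showed that $\cA_{\one_S}(q)$ tends to the density of $S$ as $q\to1^-$ for certain sets $S\subseteq\N$, including arithmetic progressions. Schneider \cite{Schneider} considered general $f$. The exact criterion is the main theorem of Marashdeh \cite[Theorem~3.2]{M}.

\begin{theorem}[Marashdeh]\label{thm:main}
Let $f:\N\to\C$ be bounded and let $L\in\C$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\cA_f(q)$, that is, each expression in \eqref{eq:partitions}, tends to $L$ as $q\to1^-$.
\item[(ii)] For every fixed $c>0$,
\[
\sum_{x<n\le x+cx/\log x}f(n)=\frac{cLx}{\log x}+o\Big(\frac{x}{\log x}\Big)\qquad(x\to\infty).
\]
\end{enumerate}
\end{theorem}

The criterion for a set $S$ is the case $f=\one_S$.

\subsection*{The known proof}
The only earlier proof I know of is the one in \cite{M}. It has four main ingredients:
\begin{enumerate}
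\item[(a)] a quantitative total-variation approximation of the weights $\omega_n$ by the Gumbel density (Lemma~4.1 there);
\item[(b)] a four-step comparison of $\cA_f$ with a convolution in the coordinate $v=\frac12(\log x)^2$ (Lemma~4.2);
\item[(c)] a transfer of condition (ii) to that coordinate (Lemma~4.3);
\item[(d)] Wiener's Tauberian theorem, quoted without proof, together with the nonvanishing of the Fourier transform $\Gamma(1+i\xi)$ of the Gumbel density.
\end{enumerate}

\subsection*{What is new}
The contribution of this note is a proof of Theorem~\ref{thm:main} that uses none of (a)--(d). It needs no Tauberian theorem, no Fourier or complex analysis, and no translation invariance.

In \cite{M}, each $q$ is matched with one location $x$. We fix the location $x$ and examine it with the whole family of values of $q$ given by
\[
q^x=\frac{s\log x}{x},\qquad s>0 .
\]
One pointwise limit shows that the corresponding weights tend to the derivative of $G^s$, where $G(u)=\exp(-e^{-u})$. Taking $s=1,2,3,\dots$ produces all polynomials in $G$ and gives (i)$\Rightarrow$(ii). Letting $s\to\infty$ moves the weight to the right of $x$ and gives (ii)$\Rightarrow$(i).

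The tools are classical. The Gumbel law for the largest part of a partition goes back to Erd\H{o}s and Lehner \cite{EL}, and its role in this problem was identified in \cite{M}. Scheff\'e's argument \cite{Scheffe} and approximation by step functions are also used in \cite{M}. Passing from powers to polynomials is Karamata's method \cite{Karamata}. The rescaling $x+uh$ below is the one in Beurling's Tauberian theorem \cite[IV.11]{Korevaar}, although we do not use that theorem. For Borel summability, proofs avoiding Wiener's theorem were given by Jurkat \cite{Jurkat} and Pitt \cite{Pitt}.

Section~\ref{sec:proof} is the complete proof. Section~\ref{sec:sparse} is a supplement, not needed for Theorem~\ref{thm:main}, that treats sparse sets in the same way.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Write $h=x/\log x$. Unmarked limits are taken as $x\to\infty$, and unmarked integrals are over $\R$.

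Since $\omega_n=P_n-P_{n-1}>0$, the weights have total mass $\sum_n\omega_n=1-P_0\in[q,1]$. The interval $(x,x+ch]$ contains $ch+O(1)$ integers. So we may replace $f$ by $f-L$ and assume that $L=0$.

Let $M=\sup|f|$, and set $f(n)=\omega_n=0$ for $n\le0$. Define
\[
f_x(u)=f(\lceil x+uh\rceil),\qquad N(k)=\limsup_{x\to\infty}\Big|\int f_x(u)k(u)\,du\Big|\quad\text{for }k\in L^1(\R).
\]
Then $N$ is a seminorm with $N(k)\le M\|k\|_1$, so its zeros form a closed subspace of $L^1(\R)$. Each integer equals $\lceil x+uh\rceil$ on a $u$-interval of length $1/h$. Therefore
\begin{equation}\label{eq:window}
\int_0^cf_x=\frac1h\sum_{x<n\le x+ch}f(n)+O\Big(\frac Mh\Big),
\end{equation}
and (ii) says exactly that $N(\one_{[0,c]})=0$ for all $c>0$.

For $s>0$, consider the probability density
\[
g_s(u)=se^{-u}\exp(-se^{-u})=\frac{d}{du}\,G(u)^s,\qquad G(u)=\exp(-e^{-u}).
\]

\begin{lemma}
For every $s>0$, $\displaystyle N(g_s)=\limsup_{q\to1^-}|\cA_f(q)|$.
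\end{lemma}

\begin{proof}
For large $x$, let $q=q_s(x)=(s/h)^{1/x}\in(0,1)$. Then $h\log(1/q)=\log(h/s)/\log x\to1$, so
\begin{equation}\label{eq:q}
q\to1,\qquad q^h\to e^{-1},\qquad h(1-q)\to1 .
\end{equation}
Fix $u\in\R$ and let $n=\lceil x+uh\rceil$, which is positive for large $x$. By \eqref{eq:q}, $hq^n=sq^{n-x}\to se^{-u}$. In particular $q^n\to0$. Summing $z\le-\log(1-z)\le z/(1-z)$ over $z=q^m$ with $m>n$ gives
\begin{equation}\label{eq:P}
\frac{q^{n+1}}{1-q}\le-\log P_n\le\frac{q^{n+1}}{(1-q)(1-q^n)} .
\end{equation}
Both bounds tend to $se^{-u}$, again by \eqref{eq:q}. Hence
\[
K_x(u):=h\,\omega_{\lceil x+uh\rceil}\longrightarrow se^{-u}\exp(-se^{-u})=g_s(u).
\]
Since $K_x\ge0$ and $\int K_x=\sum_n\omega_n\le1=\int g_s$, dominated convergence with majorant $g_s$ gives
\[
\int|K_x-g_s|=2\int(g_s-K_x)^++\int(K_x-g_s)\le2\int(g_s-K_x)^+\longrightarrow0 .
\]
Thus
\[
\cA_f(q_s(x))=\int f_xK_x=\int f_x\,g_s+o(1).
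\]
Finally, $q_s$ is continuous and tends to $1$ from below. So for large $X$ it maps $[X,\infty)$ onto an interval $[a_X,1)$, with $a_X\to1$. Taking upper limits of absolute values proves the lemma.
\end{proof}

\noindent\textbf{(i)$\Rightarrow$(ii).}
By the substitution $y=G(u)$, the map $T\phi=(\phi\circ G)\,G'$ is a linear isometry of $L^1(0,1)$ onto $L^1(\R)$. It sends $sy^{s-1}$ to $g_s$. Polynomials are dense in $L^1(0,1)$ by the Weierstrass approximation theorem, so $g_1,g_2,g_3,\dots$ span a dense subspace of $L^1(\R)$. By (i) and the lemma, $N$ vanishes on each of them. Hence $N$ vanishes identically, and in particular $N(\one_{[0,c]})=0$.

\medskip
\noindent\textbf{(ii)$\Rightarrow$(i).}
The functions $\one_{[0,c]}$ span the step functions in $L^1(0,\infty)$, which are dense there. So (ii) gives $N(g_s\one_{[0,\infty)})=0$. By the lemma, for every $s>0$,
\[
\limsup_{q\to1^-}|\cA_f(q)|=N(g_s)\le M\int_{-\infty}^0g_s=Me^{-s}.
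\]
Let $s\to\infty$. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Supplement: sparse sets}\label{sec:sparse}

For $f=\one_S$, the next statement is \cite[Theorem~3.9]{M}, which is applied there to sets of primes. Its proof in \cite{M} requires three further lemmas (4.5--4.7), including a version of Wiener's theorem for measures. Here it follows from the method above and a tail estimate.

\begin{theorem}\label{thm:sparse}
Let $f:\N\to[0,M]$, let $\alpha,\delta\ge0$, and put $B(q)=\big(\log\frac1{1-q}\big)^{\alpha}\cA_f(q)$. The following are equivalent.
\begin{enumerate}
\item[(i$'$)] $B(q)\to\delta$ as $q\to1^-$.
\item[(ii$'$)] For every fixed $c>0$, $\displaystyle\sum_{x<n\le x+cx/\log x}f(n)=\frac{(c\delta+o(1))\,x}{(\log x)^{1+\alpha}}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Define $f_x$, $q_s$, $K_x$ and $T$ as in Section~\ref{sec:proof}, without subtracting a constant from $f$. Put $F_x=(\log x)^\alpha f_x\ge0$. By \eqref{eq:window}, condition (ii$'$) says that $\int_0^cF_x\to c\delta$ for all $c>0$. By \eqref{eq:q}, $-\log(1-q_s(x))\sim\log h\sim\log x$, so
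\begin{equation}\label{eq:B}
B(q_s(x))=(1+o(1))\int F_xK_x .
\end{equation}

\emph{Decay of the kernel.}
Fix $s$. For large $x$ we have $q\ge\frac12$, $q^h\le e^{-1/2}$ and $q/(h(1-q))\ge\frac12$. Suppose that $n=\lceil x+uh\rceil\ge1$, and put $z=hq^n=sq^{n-x}$. The first inequality in \eqref{eq:P} gives $K_x(u)\le ze^{-z/2}\le8\min(z,1/z)$. Moreover $z\le se^{-u/2}$ if $u\ge0$, and $z\ge\frac s2e^{|u|/2}$ if $u\le0$. Hence $K_x(u)=O_s(e^{-|u|/2})$ on $\R$, and the limit $g_s$ obeys the same bound. The pointwise limits in the proof of the lemma are uniform for bounded $u$, so
\begin{equation}\label{eq:weighted}
\sup_{u\in\R}\,e^{|u|/4}\,|K_x(u)-g_s(u)|\longrightarrow0 .
\end{equation}

\emph{A bound for $F_x$.}
Either hypothesis implies $\int_0^1F_x=O(1)$. For (ii$'$) this is immediate. For (i$'$) it follows from \eqref{eq:B} with $s=1$, because $F_x\ge0$ and $K_x\ge\frac12\min_{[0,1]}g_1>0$ on $[0,1]$ for large $x$. In other words,
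\[
\int_y^{y+y/\log y}f(\lceil v\rceil)\,dv=O\Big(\frac{y}{(\log y)^{1+\alpha}}\Big)\qquad(y\to\infty).
\]
Let $j\in\Z$. If $|j|+1\le\frac12\log x$, then $[x+jh,x+(j+1)h]$ lies in $[x/2,3x/2]$, where $y/\log y\ge h/2$. It is therefore covered by the two intervals $[y,y+y/\log y]$ with $y=x+jh$ and $y=x+(j+\frac12)h$. This gives $\int_j^{j+1}F_x=O(1)$, uniformly in these $j$. For all other $j$ we use $F_x\le M(\log x)^\alpha\le M(2|j|+2)^\alpha$. Summing over $j$ gives a constant $C$, independent of $s$, such that
\begin{equation}\label{eq:C}
\int F_x(u)\,e^{-|u|/4}\,du\le C\qquad\text{for large }x .
\end{equation}
By \eqref{eq:B}--\eqref{eq:C}, either hypothesis implies
\begin{equation}\label{eq:key}
B(q_s(x))=\int F_x\,g_s+o(1)\qquad\text{for every fixed }s>0 .
\end{equation}

\emph{Proof of} (i$'$)$\Rightarrow$(ii$'$).
Taking $s=1,2,3,\dots$ in \eqref{eq:key} shows that $\int F_x\,Tp\to\delta\int_0^1p$ for every polynomial $p$. We have $\one_{[0,c]}=T\phi$, where $\phi(y)=1/(y\log(1/y))$ on $[G(0),G(c)]$ and $\phi=0$ elsewhere. This function is bounded and piecewise continuous, and $\int_0^1\phi=c$. Given $\eps>0$, the Weierstrass theorem therefore provides real polynomials $p_-\le\phi\le p_+$ on $[0,1]$ with $\int_0^1(p_+-p_-)<\eps$. Since $F_x\ge0$,
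\[
\int F_x\,Tp_-\le\int_0^cF_x\le\int F_x\,Tp_+ .
\]
The upper and lower limits of $\int_0^cF_x$ thus lie within $\delta\eps$ of $c\delta$. Let $\eps\to0$.

\emph{Proof of} (ii$'$)$\Rightarrow$(i$'$).
Fix $s\ge2$. By (ii$'$), $\int F_xk\to\delta\int k$ for every step function $k$ with bounded support in $[0,\infty)$. For each $\eps>0$, some such $k$ satisfies $|g_s(u)-k(u)|\le\eps e^{-u/4}$ for all $u\ge0$. So \eqref{eq:C} gives
\[
\int_0^\infty F_x\,g_s\longrightarrow\delta\int_0^\infty g_s=\delta(1-e^{-s}).
\]
For $u\le0$ put $r=e^{-u}\ge1$. Then $e^{|u|/4}g_s(u)=sr^{5/4}e^{-sr}\le se^{-s}$, so $\int_{-\infty}^0F_x\,g_s\le Cse^{-s}$ for large $x$. As in the lemma, $q_s(x)$ runs through all $q$ near $1$, and \eqref{eq:key} yields
\[
\limsup_{q\to1^-}|B(q)-\delta|\le(\delta+Cs)\,e^{-s}.
\]
Let $s\to\infty$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{EL}
P.~Erd\H{o}s and J.~Lehner, \emph{The distribution of the number of summands in the partitions of a positive integer}, Duke Math. J. \textbf{8} (1941), 335--345.

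\bibitem{Jurkat}
W.~B. Jurkat, \emph{Ein funktionentheoretischer Beweis f\"ur $O$-Taubers\"atze bei den Verfahren von Borel und Euler-Knopp}, Arch. Math. (Basel) \textbf{7} (1956), 278--283.

\bibitem{Karamata}
J.~Karamata, \emph{\"Uber die Hardy-Littlewoodschen Umkehrungen des Abelschen Stetigkeitssatzes}, Math. Z. \textbf{32} (1930), 319--320.

\bibitem{Korevaar}
J.~Korevaar, \emph{Tauberian Theory: A Century of Developments}, Grundlehren Math. Wiss. \textbf{329}, Springer, 2004.

\bibitem{M}
M.~F. Marashdeh, \emph{Partition-theoretic density formulas: radial Tauberian theory and non-radial instability}, arXiv:2610.10570 (2026).

\bibitem{OSW1}
K.~Ono, R.~Schneider and I.~Wagner, \emph{Partition-theoretic formulas for arithmetic densities}, in: Analytic Number Theory, Modular Forms and $q$-Hypergeometric Series, Springer; arXiv:1704.06636.

\bibitem{OSW2}
K.~Ono, R.~Schneider and I.~Wagner, \emph{Partition-theoretic formulas for arithmetic densities, II}, Hardy--Ramanujan J. \textbf{43} (2020), 1--16.

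\bibitem{Pitt}
H.~R. Pitt, \emph{An elementary proof of the closure in $L$ of translations of $e^{-x^2}$, and the Borel Tauberian theorem}, Proc. Amer. Math. Soc. \textbf{8} (1957), 706--707.

\bibitem{Scheffe}
H.~Scheff\'e, \emph{A useful convergence theorem for probability distributions}, Ann. Math. Statist. \textbf{18} (1947), 434--438.

\bibitem{Schneider}
R.~Schneider, \emph{Partition-theoretic Frobenius-type limit formulas}, Ramanujan J. (2024); arXiv:2011.08386.

\end{thebibliography}

\end{document}
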